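# Pawn games are EXPTIME-complete: a direct proof with two rounds per machine step

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avni, Ghorpade and Guha proved that pawn games with multiple vertices per pawn are EXPTIME-complete, both when grabbing is optional and when it is compulsory. Their proof is a chain of three reductions. We give one direct reduction from alternating Turing machines, which produces the same game for both rules. The pawns held by Player 1 record the tape, and a machine step is an exchange of two pawns. In a short independent section we also show that k-grabbing games with multiple vertices per pawn are PSPACE-complete, which they left open.

## 1. Introduction

### Pawn games

A *pawn game* [1] consists of a finite directed graph (V, E), a target set T ⊆ V, and d *pawns*. Each vertex is *owned* by exactly one pawn, and a pawn may own several vertices. This is the *multiple vertices per pawn* (MVPP) model.

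A *configuration* (v, P) says that a token is on v, that Player 1 (he) *holds* the pawns in P, and that Player 2 (she) holds the others. In each *round*, the player who holds the owner of v moves the token along an edge. Then the other player acts according to a fixed rule.

- **Optional grabbing:** that player either takes ("grabs") one pawn from the mover, or passes.
- **Always grabbing:** that player must grab one pawn from the mover.

Player 1 wins if the token ever visits T, and Player 2 wins otherwise. The decision problem asks whether Player 1 has a winning strategy from a given configuration.

In the more general *overlapping* model (OMVPP), each vertex has a nonempty set of owners. Player 1 moves exactly when he holds at least one of them.

The main theorem of [1] is the following.

**Theorem 1** (Avni, Ghorpade and Guha [1, Sections 3.2 and 4]). *Deciding the winner of an MVPP pawn game is EXPTIME-complete, both under optional grabbing and under always grabbing. The same holds for OMVPP games.*

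### The known proof

The only previous proof we know is that of [1]. It has three stages.

1. Alternating polynomial-space machines are reduced to an intermediate model, *Lock & Key games*.
2. Lock & Key games are reduced to optional grabbing, using gadgets for taking turns, for locks and for keys. The gadget analysis considers only grabs of the pawn under the token. A separate monotonicity theorem justifies this restriction.
3. For always grabbing, the resulting game is padded with 2(d + 10) dummy pawns, and a pass is simulated by grabbing a dummy. The dummies must never run out. This is shown by a case analysis of the 20 rounds that simulate one machine step, which proves that either player can arrange to move in at least 10 of them.

### What is new

We prove Theorem 1 in full by a single reduction. It rests on two ideas.

- **A machine step is an exchange.** There is one pawn for each pair (cell, symbol), and there are no other pawns. Player 1 gives up the pawn of the symbol read and receives the pawn of the symbol written. Both grabs are forced: any other action loses on the next move. So nobody has an opportunity to pass or to grab elsewhere, and the two rules need no separate treatment.
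- **The tape is checked only on a challenge.** Player 1 announces the symbol under the head. Player 2 may challenge him, and a challenge decides the game. So the test never has to be exited, nor to leave the memory intact.

The intermediate games, the key gadgets, the monotonicity theorem, the padding and the counting argument all disappear. A machine step takes 2 rounds instead of 20.

We use no result of [1], but we borrow some of its ideas: starting from alternating machines, indexing memory by (cell, symbol), and forcing a grab by an edge to a sink. Our two-vertex test is essentially the first example of [1], which also appears inside its lock gadget. Letting one player make a claim that the other may challenge is a standard device in hardness proofs for games.

Section 5 settles an open problem of [1] about a third grabbing rule. The polynomial-time algorithms of [1] for restricted classes are separate results, and we do not revisit them.

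## 2. Two standard facts

**Fact A** (see [4]). In a finite turn-based reachability game, from each position one of the players has a memoryless winning strategy. The winner can be computed in time polynomial in the number of positions.

The upper bound in Theorem 1 follows at once, as in [1]. An OMVPP game under either rule is a turn-based reachability game with (|V| + |E|)·2^d positions. These are the configurations, together with the positions in which an edge has just been traversed and a grab is pending. MVPP is a special case of OMVPP, so it remains to prove hardness for MVPP.

A one-tape *alternating Turing machine* M has a finite set Q of states, each existential or universal, an initial state q₀, and a tape alphabet Γ with |Γ| ≥ 2. For q ∈ Q and a ∈ Γ it has a set of transitions

δ(q, a) ⊆ Q × Γ × {−1, 0, +1}.

A machine configuration (q, j, x) lists the state, the head position and the tape contents. A transition (q′, b, e) ∈ δ(q, x_j) leads to (q′, j + e, x[j := b]). We regard accepting states as universal states with no transitions, and rejecting states as existential states with no transitions.

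Acceptance is defined by a game. Player 1 chooses the transition in existential states, and Player 2 chooses it in universal states. A player with no available choice loses, and Player 2 wins infinite plays. M accepts w if Player 1 wins from the initial configuration on w.

**Fact B** (Chandra, Kozen and Stockmeyer [2]). Every language in EXPTIME is accepted by such a machine whose head, on input w, stays in cells 0, …, m − 1, where m ≥ max(|w|, 2) is a polynomial in |w|.

We restate the game so that both players act in every step. Define the *menus for* (q, a) as follows.

- If q is existential, they are the one-element subsets of δ(q, a).
- If q is universal, the only menu is δ(q, a) itself, even if it is empty.

In the *machine game*, at (q, j, x), Player 1 offers a menu for (q, x_j) and Player 2 picks a transition from it. Again a player with no available choice loses, and Player 2 wins infinite plays. We have only inserted forced choices, so Player 1 wins the machine game exactly when M accepts w.

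## 3. The reduction

Fix a language in EXPTIME and a machine M for it as in Fact B. Given an input w, we build a pawn game G. Cell indices are taken modulo m, which is harmless because the head never leaves the m cells.

The pawns are the pairs (j, c), where j is a cell and c ∈ Γ. The graph is given by the table below, in which q ranges over states, j over cells, c over symbols, p over pawns and D over menus.

| Vertex | Owner | Successors |
|---|---|---|
| A(q, j, p) | p | win₂; B(j, c, D) for each c ∈ Γ and each menu D for (q, c) |
| B(j, c, D) | (j, c) | win₁; A(q′, j + e, (j, b)) for each (q′, b, e) ∈ D; test(j, c′) for each c′ ∈ Γ |
| test(p) | p | exit(p) |
| exit(p) | p | win₁, win₂ |
| win₁, win₂ | any fixed pawn | a self-loop only |

The target set is {win₁}, so Player i wins once the token reaches winᵢ. Each vertex has exactly one owner. Since M is fixed, G has O(m²) vertices and can be built in polynomial time.

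For a tape x, put P(x) = {(j, x_j) : 0 ≤ j < m}. We say that a configuration

(A(q, j, p), P(x)) with p ∈ P(x)

*represents* the machine configuration (q, j, x). The game starts at (A(q₀, 0, (0, x₀)), P(x)), where x is the initial tape on input w.

**Proposition 2.** *Under either grabbing rule, the player who wins the machine game wins G.*

Proposition 2 gives EXPTIME-hardness under both rules, and so completes the proof of Theorem 1.

## 4. Proof of Proposition 2

Fix either rule. The strategies we describe never pass, and we allow for an opponent who does, so the same argument covers both rules. Saying that a player *loses* means that the opponent has a winning strategy from that point.

**Lemma 3.** *Suppose Player 2 moves the token to test(p) while holding at least two pawns. Then the player who holds p at that moment loses.*

*Proof.* It is Player 1's turn to grab. If he holds p, he still holds it whatever he does. If Player 2 holds p, let him grab one of her other pawns. In both cases the holder of p is unchanged and must move the token to exit(p). The opponent grabs p and moves to his or her own winning vertex. ∎

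Consider a configuration that represents (q, j, x), and let a = x_j. An *honest step* consists of the following four actions.

1. Player 1 moves to B(j, a, D), for some menu D for (q, a).
2. Player 2 grabs (j, a).
3. Player 2 moves to A(q′, j + e, (j, b)), for some (q′, b, e) ∈ D.
4. Player 1 grabs (j, b).

These actions are legal. At the start, Player 1 holds the owner of the current vertex, and (j, a) is his only pawn of cell j. After action 2, Player 2 holds every pawn of cell j. So it is her move at B(j, a, D), and Player 1 can then grab (j, b) from her, even when b = a.

After action 4, Player 1 holds exactly P(x[j := b]), which contains (j, b). The new configuration therefore represents (q′, j + e, x[j := b]). Thus honest steps correspond exactly to steps of the machine game, with the same choices made by the same players.

**Lemma 4.** *The first player to depart from honest play loses.*

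*Proof.* The first departure occurs in a step that begins at a configuration representing some (q, j, x). Let a = x_j. We consider the four actions in turn.

1. Player 1's other moves go to win₂, or to some B(j, c, D) with c ≠ a. In the second case Player 2 already holds its owner (j, c). She grabs Player 1's pawn of some cell other than j, which exists because m ≥ 2. She now holds at least two pawns, and she moves to test(j, a). Player 1 still holds (j, a), so he loses by Lemma 3.
2. If Player 2 passes or grabs a different pawn, Player 1 still holds (j, a), the owner of the current vertex. He moves to win₁.
3. Player 2's other moves go to win₁, or to some test(j, c′). She holds all |Γ| ≥ 2 pawns of cell j, so in the second case she loses by Lemma 3.
4. If Player 1 passes or grabs a different pawn, Player 2 still holds (j, b), the owner of the current vertex. She moves to win₂. ∎

*Proof of Proposition 2.* Let W be the winner of the machine game, who exists by Fact A. In G, let W play honestly, following a winning strategy for the machine game, for as long as the opponent plays honestly. Since this strategy is winning, W always has an honest action available.

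If the opponent ever departs from honest play, W wins by Lemma 4. This includes the case where the opponent has no honest action: every vertex of G has a successor, so the opponent must then make some other move.

Otherwise the play consists of infinitely many honest steps. It corresponds to an infinite play of the machine game that follows W's winning strategy, so W is Player 2. The token visits only A- and B-vertices, so she wins this play of G too. ∎

## 5. A further result: k-grabbing

Under the *k-grabbing* rule, Player 2 never grabs. After each move by either player, Player 1 may grab one of her pawns, at most k times in the whole play. The number k is part of the input.

Avni, Ghorpade and Guha proved that this problem is PSPACE-complete for OMVPP and NP-hard for MVPP. They left the exact complexity for MVPP open [1, Sections 6 and 7]. Combining the variable gadgets of their OMVPP reduction with the choice gadgets of their MVPP reduction closes the gap.

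**Theorem 5.** *Deciding the winner of a k-grabbing pawn game is PSPACE-complete, for MVPP as well as for OMVPP.*

*Proof.* For membership we repeat the argument of [1]. Along a play, the set P only grows, so it takes at most d + 1 values. It also determines the number of grabs left. If Player 1 wins, Fact A gives him a memoryless winning strategy. Under it no configuration repeats before T is reached, since otherwise Player 2 could repeat the cycle forever. So he wins within |V|(d + 1) rounds. Depth-first search of the game tree to this depth uses polynomial space.

For hardness, take a quantified Boolean formula

Φ = Q₁y₁ … Qₙyₙ (C₁ ∧ … ∧ C_r),

where each clause is a nonempty set of literals. Deciding whether Φ is true is PSPACE-complete [3, 5]. Put Lᵢ = {yᵢ, ¬yᵢ} for 1 ≤ i ≤ n, and L_{n+h} = C_h for 1 ≤ h ≤ r.

The pawns are the 2n literals and two more pawns, ∃ and ∀. For each 1 ≤ i ≤ n + r the game has these vertices:

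- A vertex uᵢ, with successors (i, ℓ) for ℓ ∈ Lᵢ. It is owned by ∀ if i ≤ n and Qᵢ is universal, and by ∃ otherwise.
- For each ℓ ∈ Lᵢ, a vertex (i, ℓ), owned by ℓ, with successors u_{i+1} and s.

The vertex s, owned by ∀, and the target u_{n+r+1}, owned by ∃, have only self-loops. This is an MVPP game. It starts at (u₁, {∃}), and k = n.

Suppose Φ is true. On levels i ≤ n, read a move to (i, ℓ) as making ℓ true. Player 1 follows a winning strategy for Φ, and grabs ℓ whenever the token arrives at such a vertex (i, ℓ). After n grabs he holds the true literals of a satisfying assignment. On each clause level he chooses a true literal and moves on, so he reaches the target.

Suppose Φ is false. Player 2 follows a refuting strategy for Φ whenever she moves at some uᵢ, and she moves to s whenever she can. Assume the target is nevertheless reached. Then Player 1 held ℓ when leaving each visited vertex (i, ℓ). The n literals visited on the first n levels account for all his grabs, so he never grabbed ∀ or any other literal. Player 2 therefore chose all the universal variables, and the resulting assignment falsifies some clause. Player 1 holds no literal of that clause, so he cannot have passed its level. This is a contradiction. ∎

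Theorems 1 and 5 together imply every hardness and completeness entry in the table of results of [1].
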